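\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defprop}{Definition \& Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Xss}{X^{\mathrm{ss}}}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Zeta Functions for Regions of Arithmetic Quotients and Their Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng's zeta function of a pair $(G,P)$ is the integral of an Eisenstein series over the semistable locus. We prove that all but finitely many of its zeros are simple and lie on the central line, for every isotropic almost simple group $G$ over a number field, split or not, and every maximal parabolic subgroup $P$. In rank at least two the same holds for general compact regions capped by horospheres. The proof uses no closed formula for the integral.
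\end{abstract}

\section{Introduction}

Let $G$ be a reductive group over a number field, $P$ a maximal parabolic subgroup, and $X$ the associated locally symmetric space. Weng's zeta function of $(G,P)$ is, up to normalization, the integral of the degenerate Eisenstein series of $P$ over the compact set $\Xss\subset X$ of semistable points \cite{W}. For $SL(n)$ and the parabolic of type $(n-1,1)$ it is the mean of the Epstein zeta function over semistable lattices. Although these functions have no Euler product, Weng conjectured that they satisfy the Riemann Hypothesis (RH).

For $SL(2)$ over $\Q$ this was proved by Lagarias and Suzuki \cite{LS}, after related work of Hejhal \cite{Hej}. Several groups of small rank followed, among them $G_2$, treated by Suzuki and Weng \cite{SW}; see \cite{KKS} for a list. Komori \cite{Ko} proved the functional equation for all Chevalley groups. Ki, Komori and Suzuki \cite{KKS} proved for these groups over $\Q$ the \emph{weak RH}: all but finitely many zeros are simple and on the central line. Outside $SL(n)$ they assumed a formula for semistable volumes, for which see \cite{W}.

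All of this work starts from a closed formula. For split $G$ the integral is a residue of a sum over the Weyl group \cite{JLR,W}, and one compares the products of zeta functions which occur in it. This leaves two questions. Does the phenomenon persist for groups which are not split? And which property of the domain $\Xss$ causes it? We answer both. For a compact region $D\subset X$, let $\xi_D(s)$ be the completed integral of the Eisenstein series over $D$. Roughly speaking, $D$ is \emph{capped} if it is obtained from a piecewise analytic domain by cutting off everything above a fixed height at the cusps associated to $P$. The precise definitions are in Section 3.

\bigskip
\noindent{\bf Theorem}
{\it Let $G$ be an isotropic almost simple group over a number field and $P$ a maximal parabolic subgroup. Let $D$ be the semistable locus or, if $G$ has relative rank at least two, any capped region. Then

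\noindent{\rm (1)} $\xi_D(s)$ is meromorphic with finitely many poles;

\noindent{\rm (2)} $\xi_D(1-s)=\xi_D(s)$;

\noindent{\rm (3)} all but finitely many zeros of $\xi_D(s)$ are simple and lie on $\re s=\frac12$.}
\bigskip

Here is a concrete case. Let $n\ge3$ and $m>0$, and let $D$ be the set of lattices $\Lambda\subset\R^n$ of covolume one such that all nonzero vectors of $\Lambda$ and of its dual have length $\ge m$. Suppose that some lattice satisfies these inequalities strictly. Then
\begin{equation}\label{epstein}
\pi^{-ns/2}\,\Gamma(ns/2)\int_D\ \sum_{0\ne v\in\Lambda}|v|^{-ns}\,d\Lambda
\end{equation}
satisfies the weak RH.

The cause is the shape of the boundary. We show that
\[
(s-1)\int_D E(s,x)\,dx=A_D(s)-c(s)A_D(1-s)+O(|s|^{-\delta}),
\]
where $c(s)$ is the scattering function and $A_D(s)$ is an exponential polynomial which records only the heights and areas of the horospherical faces of $D$ (Theorem \ref{asym}). Apart from a borderline case, the zeros of $A_D$ decide whether the weak RH holds in vertical strips (Theorem \ref{crit}). For instance, the constant $\pi/3-1$ whose positivity is used throughout \cite{SW} is, up to normalization, the area of such a face.

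The main point is that, in higher rank, an Eisenstein series of large frequency is close in a weak sense to two terms of its constant term on \emph{every piece} of a horosphere. Differential equations make its amplitude almost invariant under the Levi subgroup. A spectral gap on a nilmanifold, due to Bekka and Guivarc'h \cite{BG}, then makes the amplitude almost constant.

We do not prove the full RH. In the generality of the Theorem it is false, and the number of exceptions is unbounded (Section 3.3). For $D=\Xss$ our method says nothing about the finitely many low zeros.

Sections 2 and 3 contain the background and the definition of the zetas. Section 4 bounds the Eisenstein series. Sections 5 and 6 prove the asymptotic formula and locate the zeros, and Section 7 proves a lemma used in Section 5. Throughout, $s=\sigma+it$.

\section{Heights and Eisenstein Series}

\subsection{Heights}

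By restriction of scalars we take $G$ to be a connected almost $\Q$-simple group, of $\Q$-rank $\rk G\ge1$. All parabolic subgroups are defined over $\Q$. Fix a minimal one $P_0=M_0N_0$, and let $\mathfrak a_0$, $\Delta_0$, $W$, $\rho$ be the Lie algebra of the maximal split torus, the simple roots, the Weyl group and the half sum of positive roots with multiplicities. For a standard parabolic $P=MN$ write $\rho=\rho_P+\rho^M$, where $\rho^M$ belongs to $M$.

Let $K\subset G(\A)$ be a maximal compact subgroup which is admissible relative to $M_0$ \cite[\S1]{Ar3}, and $H:G(\A)\to\mathfrak a_0$ the Iwasawa projection. By \cite[Lemma 1.1]{Ar3} there is $T_0\in\mathfrak a_0$ with $H(\tilde w^{-1})=T_0-w^{-1}T_0$ for rational representatives $\tilde w$ of $w\in W$. Conjugating $K_\infty$ by $\exp T_0$, we arrange that $H(\tilde w)=0$. Put
\[
\tilde X=G(\A)/K,\qquad X=G(\Q)\backslash\tilde X .
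\]
The space $\tilde X$ is a disjoint union of copies of $G(\R)/K_\infty$. If $Q=\gamma^{-1}Q_0\gamma$ with $Q_0$ standard and maximal and $\gamma\in G(\Q)$, put
\[
h_Q(x)=2\rho_{Q_0}(H(\gamma x)).
\]

Now fix a standard maximal parabolic $P=MN$. Let $P'$ be the standard parabolic conjugate to the opposite of $P$, and $\cP$ the set of all conjugates of $P$ and $P'$. Scale the Killing metric so that $|\nabla h_P|=1$. For $Q\in\cP$, the function $h_Q$ is a Busemann function on each component of $\tilde X$, and
\[
|\nabla h_Q|=1,\qquad \Delta h_Q=-1,\qquad \Delta e^{sh_Q}=s(s-1)e^{sh_Q}.
\]
A component of a set $\{h_Q=\log y\}$ with $Q\in\cP$ is called a \emph{$\cP$-horosphere of height $y$}. It determines $Q$ and $y$. Indeed, if $h_{Q'}$ is also constant on it, then $h_{Q'}=\pm h_Q+\mathrm{const}$, the Laplacian forces the plus sign, and so $Q'=Q$.

Let $\mathfrak g=\mathfrak k\oplus\mathfrak s$ be the Cartan decomposition and $\varpi\in\mathfrak s$ the gradient of $h_P$ at the base point. Its centralizer is $\mathfrak m=\mathrm{Lie}\,M(\R)$. Put
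\[
\cO=\mathrm{Ad}(K_\infty)\{\varpi,-\varpi\}\subset\mathfrak s .
\]
A unit tangent vector of $\tilde X$ is \emph{characteristic} if some element of $G(\A)$ carries it into $\cO$. The normals of a level set of $h_Q$ are characteristic exactly when $Q\in\cP$, since rational parabolics which are conjugate over $\R$ are conjugate over $\Q$.

\subsection{Eisenstein series}

We recall what we need from Langlands' theory \cite{L1,MW}; for the degenerate series see also \cite{FMT}. These facts hold for every connected reductive group over $\Q$, on $G(\A)^1$. Put
\[
E_0(\lambda,x)=\sum_{\gamma\in P_0(\Q)\backslash G(\Q)}e^{(\lambda+\rho)(H(\gamma x))},
\qquad
E_P(s,x)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}e^{sh_P(\gamma x)} .
\]
The second series converges for $\sigma>1$, and both continue meromorphically.

\medskip\noindent
{\bf (E1)} The constant term of $E_0$ along $P_0$ is $\sum_{w\in W}c(w,\lambda)e^{(w\lambda+\rho)(H)}$, and
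\[
c(uw,\lambda)=c(u,w\lambda)c(w,\lambda),\qquad
c(w,\lambda)=\prod_{\alpha>0,\ w\alpha<0}c_\alpha(\langle\lambda,\alpha^\vee\rangle).
\]
The product is over indivisible roots, and $c_\alpha$ is the corresponding function for a Levi subgroup of semisimple rank one. As $H(\tilde w)=0$, it depends only on the $W$-orbit of $\alpha$.

\medskip\noindent
{\bf (E2)} $E_P(s)$ is a constant multiple of the iterated residue of $E_0$ at $(2s-1)\rho_P+\rho^M$. In particular its Laurent coefficients have cuspidal components only along $P_0$, and vanish if their constant terms along $P_0$ do. The constant term of $E_P(s)$ is
\begin{equation}\label{ct}
\sum_{w\in W^M}c_w(s)\,e^{(w\lambda_s+\rho)(H)},\qquad
\lambda_s=(2s-1)\rho_P-\rho^M,\quad c_w(s)=c(w,\lambda_s),
\end{equation}
where $W^M$ is the set of $w$ keeping the positive roots of $M$ positive. The vectors $w\rho_P$, $w\in W^M$, are distinct. Let $w_*$ be the longest element of $W^M$ and put $c(s)=c_{w_*}(s)$. The terms $w=1$ and $w=w_*$ are $e^{sh_P}$ and $c(s)e^{(1-s)h_{P'}}$.

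\medskip\noindent
{\bf (E3)} $E_P(s)=c(s)E_{P'}(1-s)$, and $E_P$ is holomorphic on $\sigma=\frac12$. The spectral decomposition gives, for compactly supported $f\in L^2(X)$,
\[
\int_{\R}\Bigl|\int_X f(x)E_P(\tfrac12+it,x)\,dx\Bigr|^2dt\ll\|f\|_2^2 .
\]

\noindent
{\bf (E4)} For Arthur's truncation $\Lambda^T$ with $T$ sufficiently regular \cite[\S4]{Ar2},
\[
\int_X\Lambda^TE_0(\lambda)\,\Lambda^TE_0(\mu)=\mathrm{const}\sum_{w,w'\in W}
\frac{e^{(w\lambda+w'\mu)(T)}\,c(w,\lambda)\,c(w',\mu)}{\prod_{\alpha\in\Delta_0}\langle w\lambda+w'\mu,\alpha^\vee\rangle}.
\]

Let $w_0$ be the longest element of $W$. Applying $-w_0$ to the product in (E1), we see that $P$ and $P'$ have the same function $c(s)$. Hence $c(s)c(1-s)=1$, and $|c(s)|=1$ on $\sigma=\frac12$. We shall integrate
\[
E(s,x)=\sum_{Q\in\cP}e^{sh_Q(x)},
\]
which is $E_P$ if $P'=P$ and $E_P+E_{P'}$ otherwise. It satisfies
\begin{equation}\label{fe}
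E(s)=c(s)E(1-s),\qquad \Delta E(s)=s(s-1)E(s).
\end{equation}

\section{Zetas for Regions}

\subsection{Regions}

A \emph{wall} is a closed connected real-analytic hypersurface in $\tilde X$ which either is a $\cP$-horosphere, or has at least one unit normal that is not characteristic. Walls of the second kind are called \emph{ordinary}. If $\rk G\ge2$, the characteristic vectors form a proper analytic subset of the sphere bundle. Geodesic spheres are then ordinary, and so are the horospheres of the maximal parabolics outside $\cP$.

\begin{defi}
A \emph{region} is a compact set $D\subset X$ whose inverse image $\tilde D\subset\tilde X$ has its boundary in a locally finite union of walls. Let $a(y)$ be the area of the part of $\partial D$ on $\cP$-horospheres of height $y$, counted with weight $+1$ where $D$ lies only on the side $h_Q<\log y$, with weight $-1$ where it lies only on the other side, and with weight $0$ elsewhere. Put
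\[
A_D(s)=\sum_y a(y)\,y^s .
\]
The region is \emph{capped} if $A_D(s)=ay^s$ with $a>0$, and $h_Q\le\log y$ on $\tilde D$ for all $Q\in\cP$.
\end{defi}

The sum is finite. To produce a capped region, start from a region with ordinary walls and impose the conditions $h_Q\le\log y$, $Q\in\cP$, for any $y$ such that the cut has positive area.

\subsection{Zetas}

Fix a meromorphic function $\cL(s)$ with $\cL(1-s)=c(s)\cL(s)$ which has finitely many zeros and poles in $\sigma\ge\frac12$. Such a function exists. Indeed, $1+c(1-s)$ satisfies the equation and its divisor on the central line is symmetric, so we may divide it by a meromorphic function of $(s-\frac12)^2$ with the same divisor in $\{\sigma\ge\frac12\}\setminus\{\frac12\}$. The choice of $\cL$ affects only finitely many zeros and poles.

For split groups one takes the usual product of completed zeta functions. With $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, it is $\xi(ns)$ for the Epstein zeta function. For the two parabolics of $G_2$ over $\Q$ it is $\xi(3s)\xi(6s-2)\xi(9s-3)$ and $\xi(5s)\xi(10s-4)$; the variables of \cite{SW} are $3s-1$ and $5s-2$ respectively.

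\begin{defprop}
The zeta function of a region $D$ is
\[
\xi_D(s)=\cL(s)Z_D(s),\qquad Z_D(s)=\int_DE(s,x)\,dx .
\]
It is meromorphic with finitely many poles, and $\xi_D(1-s)=\xi_D(s)$.
\end{defprop}

This follows from \eqref{fe}, (E3) and Proposition \ref{real} below. In the next two theorems we assume that $\rk G\ge2$, or that $D$ is the semistable locus of Section 3.3.

\begin{thm}\label{asym}
Let $D$ be a region and $b\ge2$. There are $\kappa,\delta,t_0>0$ such that
\[
(s-1)Z_D(s)=A_D(s)-c(s)A_D(1-s)+O(t^{-\delta})
\]
in the domain $\cR=\{\,t\ge t_0,\ \frac12-\kappa/\log t\le\sigma\le b\,\}$.
\end{thm}

\begin{thm}[Weak Riemann Hypothesis]\label{crit}
Let $D$ be a region with $A_D\not\equiv0$.

\noindent{\rm (1)} Suppose that $A_D$ has no zero in $\sigma\ge\frac12-\epsilon$ for some $\epsilon>0$. Then in each vertical strip all but finitely many zeros of $\xi_D$ are simple and on the central line.

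\noindent{\rm (2)} Suppose in addition that $h_Q\le\log y$ on $\tilde D$ for all $Q\in\cP$, where $y$ is the largest height with $a(y)\ne0$. Then the same holds in the whole plane.

\noindent{\rm (3)} If $A_D$ has a zero with $\sigma>\frac12$, then $\xi_D$ has infinitely many zeros off the central line in some vertical strip.
\end{thm}

Parts (1) and (2) apply to every capped region. With the following proposition they give the Theorem of the introduction.

\subsection{The semistable locus and other examples}

The semistable locus $\Xss$ is the image in $X$ of the set where $h_Q\le0$ for \emph{all} maximal parabolics $Q$. For split $G$, the function $\xi_{\Xss}$ is Weng's zeta function of $(G,P)$, up to a constant and an affine change of variable \cite{W}. We shall not use this identification.

\begin{prop}\label{ss}
$\Xss$ is a capped region, with $y=1$.
\end{prop}

\begin{pf}
It is compact by reduction theory. On a compact subset of $\tilde X$ only finitely many $h_Q$ exceed a given bound, so it is a region. It suffices to find a point where $h_P=0$ and all other $h_Q$ are negative.

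Let $\mathcal F$ be the finite set of maximal parabolics containing $M_0$. Their heights vanish at the base point. By the Bruhat decomposition any other maximal parabolic is $\bar n^{-1}Q\bar n$, with $Q\in\mathcal F$ and $\bar n\ne1$ a rational point of the opposite unipotent radical. Its height at the base point is $h_Q(\bar n)$. This is negative, because every local term is $\le0$ and the real one is $<0$. So near the base point only $\mathcal F$ matters.

For $g\in G(\R)$, the set of $Y\in\mathfrak a_0$ with $h_Q(e^Yg)\le0$ for all $Q\in\mathcal F$ is the convex hull of the points $-H_B(g)$, where $H_B$ is the Iwasawa projection for a minimal parabolic $B\supset M_0$ \cite[\S3]{Ar1}. Points belonging to adjacent $B$ differ by a nonnegative multiple of the separating coroot. The multiple is a real-analytic function of $g$ and is not identically zero. Thus for generic $g$ near $1$ the polytope is small and its normal fan is the fan of Weyl chambers. Each $Q\in\mathcal F$ then defines a facet. Take the point $e^Yg$, with $Y$ in the interior of the facet of $P$.
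\end{pf}

The set $D$ in \eqref{epstein} is defined by $h_Q\le-n\log m$ for all $Q\in\cP$. It is compact by Mahler's criterion and has interior points, so it is capped. Duality preserves $D$ and exchanges $E_P$ and $E_{P'}$. Hence \eqref{epstein} is $\xi_D(s)$.

\medskip\noindent{\it Remark.} The finitely many exceptions cannot be removed. Take $G=SL(8)$ and $P$ of type $(7,1)$. At the lattice $E_8$ the value of $E(s)$ is
\[
240\cdot2^{-4s}\zeta(4s)\zeta(4s-3)/\zeta(8s),
\]
which has infinitely many zeros with $\sigma>\frac34$. Cutting small balls about this point slightly above the height of their centre gives capped regions which shrink to it. By Hurwitz's theorem, the number of zeros of their zetas off the central line tends to infinity.

\section{Proof of the Weak RH. Preliminaries}

Lemma \ref{cfun} and Proposition \ref{real} hold for every connected reductive group over $\Q$, and we apply them to Levi subgroups too.

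\begin{lem}\label{cfun}
The function $c(s)$ is a quotient of entire functions of finite order. For fixed $\sigma>1$ we have $c(s)\ll t^{-1/2}$ as $t\to\infty$. There is $\kappa>0$ such that $c$ is holomorphic and $|c(s)|\asymp1$ when $t$ is large and $|\sigma-\frac12|\le3\kappa/\log t$.
\end{lem}

\begin{pf}
For $\sigma>1$, $c(s)$ is an absolutely convergent product of local intertwining integrals. At a prime $p$ the factor is a nonzero rational function of $p^{-s}$. At the real place it is the Gindikin--Karpelevich quotient of gamma functions. By Stirling's formula, for large $t$ in a vertical strip, this quotient is $\asymp t^{-\dim N/2}$ and has bounded logarithmic derivative. This gives the second assertion.

Let $\pi_{k,j}$ be the Galois representation on the span of the root spaces of the dual Lie algebra for the absolute coroots $a^\vee$ with $\langle2\rho_P,a^\vee\rangle=k>0$ and $\langle\rho^M_{\mathrm{abs}},a^\vee\rangle=j\in\frac12\mathbb Z$. The Galois action commutes with the principal $SL_2$ of the dual group of $M$, so $\pi_{k,j}\simeq\pi_{k,-j}$. Langlands' unramified computation \cite{L2} shows that, outside a finite set $\Sigma$ of places, the product of the local factors is the following quotient of Artin $L$-functions:
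\[
\prod_{k,j}\frac{L^\Sigma(k(s-\frac12)+j,\ \pi_{k,j})}{L^\Sigma(k(s-\frac12)+1-j,\ \pi_{k,j})}.
\]
This gives the first assertion, by Brauer's theorem.

The factors with $j=\frac12$ equal $1$. On $\sigma=\frac12$ all other arguments have real part $\le0$ or $\ge1$. By Brauer's theorem, the functional equation and the classical zero-free region for Hecke $L$-functions, we can therefore write $c=c^\flat\prod_{p\in\Sigma}r_p$. Here $r_p$ is rational in $p^{-s}$, while $c^\flat$ has no zero or pole, and has logarithmic derivative $O(\log t)$, in a domain of the stated shape.

If $r_p$ had a zero or pole on $\sigma=\frac12$, it would have a progression of them with difference $2\pi i/\log p$. Progressions for distinct primes share at most one point, so this would contradict $|c|=1$. Hence each $r_p'/r_p$ is bounded near the central line, and $c'/c\ll\log t$ in the domain. Integrating from the central line gives $|c|\asymp1$.
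\end{pf}

For split groups the poles of $E_P$ in the right half-plane are known explicitly \cite{Heg}. In general we argue by induction.

\begin{prop}\label{real}
All poles of $E_P(s)$ and of $c(s)$ in $\sigma>\frac12$ are real.
\end{prop}

\begin{pf}
We use induction on the semisimple rank. Let $s_0$ be non-real with $\re s_0>\frac12$. By (E2) it suffices to show that no $c_w$ has a pole at $s_0$. Suppose otherwise, and let $B\subset W^M$ be the set of $w$ for which the order of the pole is largest. Then $1\notin B$. The exponents $w\lambda_{s_0}$ are distinct. So the leading Laurent coefficient $\varphi$ of $E_P$ at $s_0$ has exactly the cuspidal exponents $w\lambda_{s_0}$, $w\in B$.

Put $\mu_w=\re w\lambda_{s_0}$. Call a vector \emph{negative} if all its coefficients in the basis $\Delta_0$ are $<0$. We claim that $\mu_w$ is negative for every $w\in B$. Then $\varphi$ is square integrable by Langlands' criterion \cite[I.4.11]{MW}. This is absurd, since its Laplace eigenvalue $s_0(s_0-1)$ is not real.

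If the claim fails, choose $w\in B$ with $\mu_w$ not negative and $\langle\mu_w,\rho\rangle$ as large as possible. Then $w\ne1$, and $w\ne w_*$ because $\mu_{w_*}=-(2\re s_0-1)\rho_{P'}-\rho^{M'}$ is negative. So $w\rho_P$ is neither dominant nor antidominant, and
\[
J=\{\beta\in\Delta_0:\ \langle w\rho_P,\beta\rangle=0\}
\]
omits at least two simple roots. Since $w\in W^M$, the set $w^{-1}J$ consists of simple roots of $M$, and it omits at least one of them. Let $\rho^J$ be the half sum for the Levi subgroup defined by $J$. It follows that $\rho^J$ is the orthogonal projection of $w\rho^M$ to the span of $J$, and that $|\rho^J|<|\rho^M|$. Hence $\mu_w=\nu-\rho^J$ with $\nu\perp J$, and
\[
\langle\nu,w\rho^M\rangle=|\rho^J|^2-|\rho^M|^2<0 .
\]
As $2w\rho^M$ is a sum of positive roots, there is $\alpha\in\Delta_0\setminus J$ with $\langle\nu,\alpha\rangle<0$.

Let $M_1$ be the proper Levi subgroup defined by $J\cup\{\alpha\}$. The set $J$ defines a maximal parabolic of $M_1$. Let $\rho_1$, $\rho_1'$, $u$, $c^{M_1}$ be its analogues of $\rho_P$, $\rho_{P'}$, $w_*$, $c$, and put $J'=uJ\subset J\cup\{\alpha\}$. The positive roots which $u$ makes negative are not orthogonal to $w\rho_P$, so $uw\in W^M$. The projection of $w\lambda_s$ to the span of $J\cup\{\alpha\}$ is $(2z-1)\rho_1-\rho^J$, where $z$ is a nonconstant affine function of $s$ with real coefficients. At $s_0$ it is non-real, and $x=1-2\re z$ is positive. By (E1),
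\[
c_w(s)=c^{M_1}(1-z)\,c_{uw}(s).
\]
The first factor is holomorphic at $s_0$ by induction. Hence $uw\in B$.

We have $\mu_{uw}=\nu'-\rho^{J'}$, where $\nu'=u\nu=\nu+x(\rho_1+\rho_1')$ is orthogonal to $J'$. Since $\langle\rho^J,\rho\rangle=|\rho^J|^2=\langle\rho^{J'},\rho\rangle$, we get $\langle\mu_{uw},\rho\rangle>\langle\mu_w,\rho\rangle$. By the choice of $w$, the vector $\mu_{uw}$ is negative. The projection of a simple root orthogonally to $J'$ is a nonnegative combination of simple roots. So the coefficients of $\nu'$ are $\le0$, and are $<0$ outside $J'$. Finally, $\rho_1$ has a positive coefficient at $\alpha$, and $\rho^J$ has positive coefficients on $J$. Thus
\[
\mu_w=\nu'-x(\rho_1+\rho_1')-\rho^J
\]
is negative, a contradiction.
\end{pf}

From now on fix $b\ge2$, and define $\cR$ with the constant $\kappa$ of Lemma \ref{cfun} and a large $t_0$. For related local $L^2$ bounds see \cite{Z,JK}.

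\begin{prop}\label{bound}
There is $\kappa_1>0$ such that
\begin{equation}\label{cdecay}
|c(s)|\le t^{-\kappa_1(\sigma-1/2)}\qquad(s\in\cR,\ \sigma\ge\tfrac12).
\end{equation}
For every compact $C\subset X$ we have $\|E(s)\|_{L^2(C)}\ll\sqrt{\log t}$ in $\cR$.
\end{prop}

\begin{pf}
Let $\Pi$ be the half-strip $\frac12\le\sigma\le b+1$, $t\ge1$. By Lemma \ref{cfun}, Proposition \ref{real} and the Phragm\'en--Lindel\"of principle, $c$ is bounded in $\Pi$. Consider the rectangle $[\frac12,b+1]\times[t-1,t+1]$. The subharmonic function $\log|c|$ is $0$ on its left side, at most $O(1)$ on the horizontal sides, and at most $-\frac12\log t+O(1)$ on the right side. Seen from $s$, each of the last three sides has harmonic measure $\asymp\sigma-\frac12$. This proves \eqref{cdecay}.

Let $f\in L^2(C)$ have norm one, and put $F(s)=\int fE_P(s)$. We first check that $F$ has finite order. Take iterated residues in (E4). By Lemma \ref{cfun} for the $c_\alpha$,
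\[
I(s,z)=\int_X\Lambda^TE_P(s)\,\Lambda^TE_P(z)=\frac{1}{R(s,z)}\sum_i f_i(s)g_i(z),
\]
where the sum is finite, $R$ is a polynomial, and $f_i,g_i$ are meromorphic of finite order. The polar divisor of $I$ consists of lines $s=\mathrm{const}$ and $z=\mathrm{const}$. So there is a nonzero real entire function $q$ of finite order such that $q(s)q(z)I(s,z)$ is entire of finite order. Put $z=\bar s$ and take $T$ so large that truncation has no effect on $C$. We find that $qF$ is entire of finite order. By Proposition \ref{real}, (E3) and Lemma \ref{cfun}, $F$ is holomorphic for large $t$ and $\sigma\ge\frac12-3\kappa/\log t$. The minimum modulus theorem for $q$ and the maximum principle now give $F(s)\ll\exp(t^{O(1)})$ in $\Pi$.

For $\psi\in L^2[0,1]$ of norm one, the function $\int_0^1F(s+i\tau)\psi(\tau)\,d\tau$ is bounded on $\partial\Pi$, uniformly in $f$ and $\psi$; on the left side this is (E3). By Phragm\'en--Lindel\"of it is uniformly bounded in $\Pi$. Hence
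\[
\int_t^{t+1}|F(\sigma+i\tau)|^2\,d\tau\ll1\qquad(\tfrac12\le\sigma\le b+1).
\]
The same holds for $P'$. By the functional equation and Lemma \ref{cfun}, it extends to $\sigma\ge\frac12-2\kappa/\log t$ for large $t$. The mean value inequality on a disc of radius $\kappa/\log t$ gives $|F(s)|^2\ll\log t$ in $\cR$, uniformly in $f$.
\end{pf}

\section{Proof of the Weak RH: first step}

In this section we prove Theorem \ref{asym}. Call a family of functions $U_s$, $s\in\cR$, on an open subset of $\tilde X$ \emph{negligible} if for each compact subset $C$ there are $d$ and $\delta>0$ with
\[
\|U_s\|_{L^2(C)}\ll\log t,\qquad
\int U_s\,\phi\ll t^{-\delta}\|\phi\|_{C^d}
\]
for all smooth $\phi$ supported in $C$. This property is preserved under multiplication by a family which is bounded in $C^\infty$. The next lemma converts it into an estimate for boundary integrals. Its proof is given in Section 7.

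\begin{lem}\label{trace}
Let $S$ be a smooth hypersurface and $r$ the signed distance to $S$, defined near a point of $S$. Suppose that $\Delta v_s=s(s-1)v_s$ there, and that $v_se^{itr}$ and $v_se^{-itr}$ are negligible. If $\psi$ is a bounded function of bounded variation on $S$, supported close to the point, then for some $\delta>0$
\[
\int_S\psi\,\partial_rv_s\ll t^{1-\delta}.
\]
\end{lem}

\subsection{Differential equations}

The following system is analogous to the Hua equations for Poisson integrals.

\begin{lem}\label{pde}
Let $p$ be a polynomial on $\mathfrak s$ which vanishes on $\cO$. There are polynomials $p_z$ of bounded degree, rational in $z$, with $p_z=p+O(|z|^{-1})$ as $z\to\infty$, such that
\begin{equation}\label{hua}
p_z(z^{-1}\partial_Y)\,u(g\exp Y)\big|_{Y=0}=0\qquad(g\in G(\A))
\end{equation}
for $u=e^{zh_Q}$, $Q\in\cP$. For $s\in\cR$ with $t$ large, $u=E(s)$ satisfies \eqref{hua} both with $z=s$ and with $z=1-s$. If $p$ is $K_\infty$-invariant, $p_z$ can be taken invariant.
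\end{lem}

\begin{pf}
For $\eta\in\cO$ let $h_\eta$ be the Busemann function with value $0$ and gradient $\eta$ at the base point. For $Q\in\cP$ we have $h_Q(g\exp Y)=h_Q(g)+h_\eta(\exp Y)$ for some $\eta\in\cO$. For a polynomial $q$ define a function on $\cO$ by
\[
(\Phi_zq)(\eta)=q(z^{-1}\partial_Y)\,e^{zh_\eta(\exp Y)}\big|_{Y=0}.
\]
The map $\Phi_z$ is $K_\infty$-equivariant and polynomial in $z^{-1}$, and $\Phi_\infty$ is restriction to $\cO$.

Keep only the finitely many $K_\infty$-types occurring in $p$. The functions on $\cO$ of these types form a finite-dimensional space. By the Stone--Weierstrass theorem, $\Phi_\infty$ maps the polynomials of these types onto it. Let $\Psi$ be a linear right inverse, and put
\[
p_z=p-\Psi(\Phi_z\Psi)^{-1}\Phi_zp .
\]
Then $\Phi_zp_z=0$, and $p_z=p+O(|z|^{-1})$ because $\Phi_\infty p=0$. Summation over $Q$ and analytic continuation give \eqref{hua} for $E(z)$. Now use \eqref{fe}.
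\end{pf}

\subsection{Case of an ordinary wall}

\begin{prop}\label{ord}
Let $r$ be the signed distance to an ordinary wall, near one of its points. Then $E(s)e^{\pm itr}$ are negligible.
\end{prop}

\begin{pf}
Invariant polynomials separate the orbits of a compact group, so there is a real $K_\infty$-invariant polynomial $p$ whose zero set is exactly $\cO$. Then \eqref{hua} is a differential equation on $\tilde X$. Substitute $E(s)=e^{\pm sr}U$ and $z=s$. We get
\[
qU=s^{-1}R_sU,\qquad q=p(\pm\nabla r),
\]
where $R_s$ is a differential operator of bounded order $d$ with coefficients bounded in $C^\infty$. By Proposition \ref{bound}, $\int Uq\phi\ll t^{-1}\log t\,\|\phi\|_{C^d}$.

The wall is connected, analytic and ordinary, so the analytic function $q$ is not identically zero. Hence $\{|q|\le\epsilon\}$ meets a compact set in measure $O(\epsilon^a)$ for some $a>0$. Write
\[
\phi=q\cdot\frac{q\phi}{q^2+\epsilon^2}+\frac{\epsilon^2\phi}{q^2+\epsilon^2}.
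\]
Using the Cauchy--Schwarz inequality for the second term, we obtain
\[
\int U\phi\ll\bigl(t^{-1}\epsilon^{-d-1}+\epsilon+\epsilon^{a/4}\bigr)\log t\ \|\phi\|_{C^d}.
\]
Take $\epsilon=t^{-1/(d+2)}$. Thus $U$ is negligible, and so is $e^{\pm\sigma r}U$.
\end{pf}

\subsection{Case of a horosphere}

\begin{prop}\label{horo}
Let $\rk G\ge2$ and $Q\in\cP$. Then the families
\[
E(s)e^{-sh_Q}-1\qquad\text{and}\qquad E(s)e^{-(1-s)h_Q}-c(s)
\]
are negligible on $\tilde X$.
\end{prop}

\begin{pf}
After a translation by $G(\Q)$, and exchanging $P$ and $P'$ if necessary, we may assume $Q=P$. Fix a component $G(\R)g_fK/K$ of $\tilde X$, with arithmetic stabilizer $\Gamma\subset G(\Q)$. Let $M^0$ be the identity component of $M(\R)$, and put
\[
\Gamma_M=\Gamma\cap M^0,\qquad \mathcal Y=(\Gamma\cap N)\backslash N(\R).
\]
The group $\Gamma_M$ acts by automorphisms on the compact nilmanifold $\mathcal Y$, preserving its Haar probability measure. Let $z=s$ or $z=1-s$, and
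\[
U(g)=E(s,gg_f)\,e^{-zh_P(gg_f)}\qquad(g\in G(\R)).
\]
This function is invariant under $\Gamma\cap P$ on the left and $K_\infty$ on the right. Its local $L^2$ norms are $O(\log t)$.

\medskip\noindent{\it a) Almost invariance under $M^0$.}
The set $\cO$ is real algebraic and homogeneous under $K_\infty\times\{\pm1\}$, hence nonsingular. Its normal space at $\varpi$ is $\mathfrak m\cap\mathfrak s$. So each $V\in\mathfrak m\cap\mathfrak s$ is the gradient at $\varpi$ of a polynomial $p$ vanishing on $\cO$.

For $g\in P(\R)$, the function $Y\mapsto E(s,gg_f\exp Y)$ is a constant multiple of $e^{zh_\varpi(\exp Y)}U(g\exp Y)$. Apply \eqref{hua} and Leibniz's rule. The term in which $U$ is not differentiated vanishes, because $\Phi_zp_z=0$. The first derivatives of $U$ contribute $z^{-1}VU$, together with terms whose coefficients are $O(t^{-2})$. All higher derivatives have coefficients $O(t^{-2})$. Thus
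\begin{equation}\label{levi}
VU=z^{-1}R_zU\quad\text{on }P(\R),
\end{equation}
where $R_z$ is a left invariant operator of bounded order $d$ with bounded coefficients. Since $\mathfrak g=\mathfrak p+\mathfrak k$ and $\mathfrak k$ kills $U$, we can take $R_z$ in the enveloping algebra of $\mathfrak p=\mathrm{Lie}\,P(\R)$. For $V\in\mathfrak m\cap\mathfrak k$ we have $VU=0$. So \eqref{levi} holds for all $V\in\mathfrak m$.

Fix $\phi_0\in C_c^\infty(M^0)$ of integral one. For $f\in C^\infty(\mathcal Y)$ put
\[
\ell(f)=\iint U(nm)f(n)\phi_0(m)\,dn\,dm,\qquad\text{so that}\quad \ell(f)\ll\log t\,\|f\|_2 .
\]
Let $\phi$ be smooth and supported in a fixed compact subset of $\mathcal Y\times M^0$, and put $f_\phi(n)=\int\phi(n,m)\,dm$. Then $\phi-f_\phi\phi_0$ has integral zero in $m$. The Poincar\'e lemma with compact supports on the connected unimodular group $M^0$ writes it as $\sum V_i\phi_i$. Here the $V_i$ form a basis of $\mathfrak m$, the $\phi_i$ have fixed compact support, and $\|\phi_i\|_{C^d}\ll\|\phi\|_{C^d}$. By \eqref{levi} and integration by parts,
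\begin{equation}\label{reduce}
\iint U(nm)\phi(n,m)\,dn\,dm=\ell(f_\phi)+O\bigl(t^{-1}\log t\,\|\phi\|_{C^d}\bigr).
\end{equation}
For $\gamma\in\Gamma_M$, the substitution $(n,m)\mapsto(\gamma n\gamma^{-1},\gamma m)$ preserves $U$ and the measure. Applying \eqref{reduce} to $f(\gamma n\gamma^{-1})\phi_0(\gamma m)$, we get
\begin{equation}\label{almost}
\ell(f)=\ell(f\circ\gamma)+O_\gamma\bigl(t^{-1}\log t\,\|f\|_{C^d}\bigr).
\end{equation}

\noindent{\it b) The spectral gap.}
We use \cite[Theorem 1]{BG}: a countable group of automorphisms of a compact nilmanifold has no almost invariant vectors among the $L^2$ functions of mean zero, unless it acts through a virtually abelian group on a nontrivial invariant factor torus of the maximal torus factor.

Suppose that $\Gamma_M$ had such a factor torus. Its Lie algebra is a nonzero quotient of $\mathfrak n/[\mathfrak n,\mathfrak n]$. Let $M^+$ be the product of the isotropic almost $\Q$-simple factors of $M$. By Borel's density theorem, every subgroup of finite index in $\Gamma\cap M^+$ is Zariski dense in $M^+$. So $M^+$ acts on the quotient through an abelian group, hence trivially.

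Let $\alpha$ be the simple root outside $M$. The Lie algebra $\mathfrak n_0$ of $N_0$ is generated by the simple root spaces, so $\mathfrak n=\mathfrak g_\alpha+[\mathfrak n_0,\mathfrak n]$. Also $\mathfrak n_0\subset\mathfrak m^++\mathfrak n$. The root system is irreducible of rank at least two, so $\alpha$ has a neighbour $\beta$. Then $\beta^\vee\in\mathfrak m^+$ and $[\beta^\vee,\mathfrak g_\alpha]=\mathfrak g_\alpha$. Therefore
\[
\mathfrak n=[\mathfrak m^+,\mathfrak n]+[\mathfrak n,\mathfrak n],
\]
and the quotient is zero, a contradiction.

It follows that the average $\mathcal A$ over some finite subset of $\Gamma_M$ has norm $\vartheta<1$ on functions of mean zero. Let $C_1\ge2$ bound its norm on $C^d(\mathcal Y)$. For $f$ of mean zero, $j$ applications of \eqref{almost} give
\[
\ell(f)=\ell(\mathcal A^jf)+O\bigl(C_1^jt^{-1}\log t\,\|f\|_{C^d}\bigr)
\ll(\vartheta^j+C_1^jt^{-1})\log t\,\|f\|_{C^d}.
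\]
Choosing $j$ with $C_1^j\asymp t^{1/2}$ saves a power of $t$. The group $N(\R)M^0$ acts transitively on our component, with compact stabilizer. So \eqref{reduce} shows that $U-\ell(1)$ is negligible.

\medskip\noindent{\it c) The value of the constant.}
Test $U-\ell(1)$ against a fixed smooth function of integral one which is invariant under $N_0(\R)$ and compactly supported modulo $\Gamma\cap N_0$. This replaces $U$ by its constant term along $P_0$. By \eqref{ct}, that is a finite sum of exponentials in $H$. Their exponents have bounded real parts, and their imaginary parts are $t$ times distinct fixed vectors. They are therefore almost orthogonal, and Proposition \ref{bound} shows that their coefficients are $O(\log t)$.

One exponent is zero. Its coefficient is $1$ if $z=s$, and $c(s)$ if $z=1-s$. The other terms contribute $O(t^{-1}\log t)$ to the integral. Hence $\ell(1)$ equals $1$ or $c(s)$ respectively, up to $O(t^{-\delta})$.
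\end{pf}

\subsection{Proof of Theorem \ref{asym}}

By \eqref{fe} and the divergence theorem,
\begin{equation}\label{green}
s(s-1)Z_D(s)=\int_{\partial D}\partial_{\mathbf n}E(s),
\end{equation}
where $\mathbf n$ is the outward normal. With a partition of unity, the right side is a finite sum of integrals $\int_S\psi\,\partial_rE(s)$. Here $S$ is a wall, and $\psi$ is a smooth function of small support times the jump of the characteristic function of $\tilde D$ across $S$. The jump is locally constant off the other walls, which meet $S$ in proper analytic subsets. So $\psi$ has bounded variation.

Let $\rk G\ge2$. An ordinary wall contributes $O(t^{1-\delta})$, by Proposition \ref{ord} and Lemma \ref{trace}. On a wall $h_Q=\log y$ with $Q\in\cP$, take $r=h_Q-\log y$ and
\[
v_s=E(s)-e^{sh_Q}-c(s)e^{(1-s)h_Q}.
\]
The function $c$ is bounded in $\cR$, and the families $e^{\pm2itr}$ are negligible. By Proposition \ref{horo}, Lemma \ref{trace} applies to $v_s$. Summing over the walls, we obtain
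\[
s(s-1)Z_D(s)=sA_D(s)+(1-s)c(s)A_D(1-s)+O(t^{1-\delta}).
\]
Division by $s$ gives the theorem.

Finally, let $\rk G=1$ and $D=\Xss$. Two distinct minimal parabolics $Q,Q'$ are opposite, and $h_Q+h_{Q'}\le0$ by the positivity recalled in the proof of Proposition \ref{ss}. So up to a null set, $\partial D$ is all of $P(\Q)\backslash\{h_P=0\}$. Only the constant term of $E$ then contributes to \eqref{green}, and the last formula holds with no error. \hfill$\Box$

\section{Proof of the Weak RH: second step}

We prove Theorem \ref{crit}. Write $A=A_D$ and $Z=Z_D$. By the functional equation, the choice of $\cL$, and $Z(\bar s)=\overline{Z(s)}$, it suffices to study the zeros of $Z$ with $\sigma\ge\frac12$, $t\ge0$ and $|s|$ large.

\subsection{Proof of (1)}

An exponential polynomial is almost periodic. By Hurwitz's theorem and our assumption, $|A|$ is therefore bounded below on $\frac12-\frac\epsilon2\le\sigma\le b$. As in \cite{LS,SW,KKS}, we compare the two main terms. Put
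\[
\theta(s)=c(s)\frac{A(1-s)}{A(s)},\qquad F(s)=\frac{(s-1)Z(s)}{A(s)}=1-\theta(s)+e(s).
\]
For large $t_0$ these functions are holomorphic in $\cR$, the function $\theta$ is bounded, and $e(s)\ll t^{-\delta}$. As $A$ has real coefficients, $|\theta|=1$ on the central line, and $|A(1-s)/A(s)|\le1+O(\sigma-\frac12)$ to its right. By \eqref{cdecay}, for large $t$,
\begin{equation}\label{theta}
|\theta(s)|\le e^{-(\sigma-1/2)}\qquad(\tfrac12\le\sigma\le b).
\end{equation}
In particular $|\theta'|\ge1$ on the central line.

Let $s_1=\sigma_1+it_1$ be a zero of $Z$ with $\frac12\le\sigma_1\le b$ and $t_1$ large. Then $\theta(s_1)=1+O(t_1^{-\delta})$, so \eqref{theta} gives $\sigma_1-\frac12\ll t_1^{-\delta}$. Both $s_1$ and $1-\bar s_1$ thus lie in the disc of radius $t_1^{-\delta/2}$ about $\frac12+it_1$. In this disc, Cauchy's estimates on circles of radius $\kappa/(2\log t_1)$ give
\[
\theta''\ll\log^2t_1,\qquad e'\ll t_1^{-\delta}\log t_1 .
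\]
Hence $|F'(s)+\theta'(\frac12+it_1)|<\frac12$ throughout the disc. So $F$ is injective there and $F'\ne0$.

By \eqref{fe} and Lemma \ref{cfun}, $1-\bar s_1$ is also a zero of $Z$. Injectivity gives $s_1=1-\bar s_1$. The zero is therefore on the central line, and it is simple. Since $b$ is arbitrary, this proves (1). \hfill$\Box$

\subsection{Proof of (2)}

For $\sigma\ge2$ insert the series for $E$ in \eqref{green}. In the notation of Section 5.4,
\[
y^{-s}(s-1)Z(s)=\sum_{(S,\psi)}\ \sum_{Q\in\cP}\int_S\psi\ \partial_rh_Q\ e^{s(h_Q-\log y)} .
\]
Since $h_Q\le\log y$ on the support of $\psi$, the series is dominated by a multiple of the convergent series for $E(2)$.

The terms in which $h_Q$ is constant on $S$ add up to $y^{-s}A(s)$. In any other term $h_Q$ is a nonconstant analytic function on $S$. That term is then the Laplace transform of an integrable function supported in $(-\infty,0]$. By the Riemann--Lebesgue lemma it tends to $0$ as $|s|\to\infty$ in $\sigma\ge2$. Hence
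\[
(s-1)Z(s)=A(s)+o(y^\sigma)\qquad(\sigma\ge2,\ |s|\to\infty).
\]
In this half-plane $|A(s)|\gg y^\sigma$. So $Z$ has finitely many zeros there, and (2) follows from (1). \hfill$\Box$

\subsection{Proof of (3)}

Let $A(s_1)=0$ with $\frac12<\re s_1<b$. By almost periodicity there are $\tau_n\to\infty$ with $A(s+i\tau_n)\to A(s)$ locally uniformly. By Theorem \ref{asym} and \eqref{cdecay}, the functions $(s+i\tau_n-1)Z(s+i\tau_n)$ converge to $A(s)$ uniformly near $s_1$. By Hurwitz's theorem, $Z$ has a zero at $s_1+i\tau_n+o(1)$ for all large $n$. \hfill$\Box$

\section{Proof of Lemma \ref{trace}}

Use Fermi coordinates $(r,x)$, $x\in S$, in which the volume element is $\mathcal J(r,x)\,dr\,dx$ with $\mathcal J(0,x)=1$. Then $f=\mathcal J^{1/2}v_s$ satisfies
\begin{equation}\label{fermi}
\partial_r^2f+t^2f+L_rf=\mu f,\qquad \mu=s(s-1)+t^2=O(t).
\end{equation}
Here $L_r$ is a second order operator in $x$, with smooth coefficients independent of $s$, and $L_0$ has the same principal part as the Laplacian $\Delta_S$. Interior elliptic estimates give $\|f\|_{H^k}\ll t^k\log t$ locally. In particular $\|f(0,\cdot)\|_2\ll t^{1/2}\log t$ locally, so we may replace $\partial_rv_s$ by $\partial_rf$.

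We first show that, locally on $S$,
\begin{equation}\label{neumann}
\|\partial_rf(0,\cdot)\|_2\ll t^{5/4}\log t .
\end{equation}
Sharper bounds for Neumann data are known \cite{CHT}, but this one suffices and is elementary. If $u''+au=g$ on $[-l,l]$ with $a$ real, then
\begin{equation}\label{ode}
|u'(0)|\ll l^{-1/2}\|u'\|_2+l^{1/2}\|g\|_2,
\end{equation}
uniformly in $a$ and $l$. Indeed, the equation has a fundamental solution whose derivative is bounded by $\frac12$. So it has a particular solution $u_1$ with $|u_1'|\ll l^{1/2}\|g\|_2$. The even part of $u'-u_1'$ is $(u'-u_1')(0)\cos(\sqrt a\,r)$, and $\int_{-l}^l|\cos(\sqrt a\,r)|^2dr\gg l$. This proves \eqref{ode}.

Multiply $f$ by a cutoff function of $x$ to get $\tilde f$, and regard the relevant piece of $S$ as part of a closed Riemannian manifold. By \eqref{fermi}, the $L^2$ norm of $(\partial_r^2+\Delta_S+t^2)\tilde f$ on $|r|\le l$ is $O((lt^2+t)\log t)$. Expand $\tilde f$ in eigenfunctions of $\Delta_S$, apply \eqref{ode} to each coefficient, and take $l=t^{-1/2}$. This gives \eqref{neumann}.

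Let $\psi_\epsilon$ be the mollification of $\psi$ at scale $\epsilon$. As $\psi$ is bounded and of bounded variation,
\begin{equation}\label{moll}
\|\psi-\psi_\epsilon\|_2\ll\epsilon^{1/2},\qquad \|\psi_\epsilon\|_{H^2}\ll\epsilon^{-3/2}.
\end{equation}
Take $\epsilon=t^{-3/5}$. By \eqref{neumann}, replacing $\psi$ by $\psi_\epsilon$ in $\int_S\psi\,\partial_rf$ costs $O(t^{19/20}\log t)$.

Let $\chi(r)$ be a fixed smooth function of small support, equal to $1$ near $0$. Multiply \eqref{fermi} by $\chi(r)\cos tr$ and integrate by parts over $r>0$. We get
\[
\partial_rf(0,x)=\int_0^\infty\Bigl[\bigl((\chi''-\mu\chi)\cos tr-2t\chi'\sin tr\bigr)f+\chi\cos(tr)\,L_rf\Bigr]dr .
\]
Integrate this against $\psi_\epsilon(x)$. In the last term move $L_r$ onto $\psi_\epsilon$; by \eqref{moll} the result is $O(t^{9/10}\log t)$. In the other terms change $\psi_\epsilon$ back to $\psi$, at a cost of $O(t^{7/10}\log t)$.

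What remains is a finite sum of integrals $\int fe^{\pm itr}\phi$ with coefficients $O(t)$. Each $\phi$ is a fixed, compactly supported, bounded function of bounded variation in $(r,x)$. The families $fe^{\pm itr}$ are negligible, say with constants $d$ and $\delta_0$. Mollifying $\phi$ at a scale $\epsilon_1$ bounds each integral by
\[
O\bigl(\epsilon_1^{1/2}\log t+t^{-\delta_0}\epsilon_1^{-d}\bigr).
\]
With $\epsilon_1=t^{-\delta_0/(d+1)}$ this saves a power of $t$, and the lemma follows. \hfill$\Box$

\begin{thebibliography}{KKS}

\bibitem[Ar1]{Ar1} J. Arthur, The characters of discrete series as orbital integrals, Invent. Math. 32 (1976).

\bibitem[Ar2]{Ar2} J. Arthur, A trace formula for reductive groups II: applications of a truncation operator, Compositio Math. 40 (1980).

\bibitem[Ar3]{Ar3} J. Arthur, The trace formula in invariant form, Ann. of Math. 114 (1981).

\bibitem[BG]{BG} B. Bekka and Y. Guivarc'h, On the spectral theory of groups of affine transformations of compact nilmanifolds, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015); arXiv:1106.2623.

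\bibitem[CHT]{CHT} H. Christianson, A. Hassell and J. A. Toth, Exterior mass estimates and $L^2$-restriction bounds for Neumann data along hypersurfaces, Int. Math. Res. Not. (2015).

\bibitem[FMT]{FMT} J. Franke, Yu. I. Manin and Y. Tschinkel, Rational points of bounded height on Fano varieties, Invent. Math. 95 (1989).

\bibitem[Heg]{Heg} D. G. Hegde, Poles of unramified degenerate Eisenstein series, arXiv:2401.13093.

\bibitem[Hej]{Hej} D. A. Hejhal, On a result of G. P\'olya concerning the Riemann $\xi$-function, J. Analyse Math. 55 (1990).

\bibitem[JLR]{JLR} H. Jacquet, E. Lapid and J. Rogawski, Periods of automorphic forms, J. Amer. Math. Soc. 12 (1999).

\bibitem[JK]{JK} S. Jana and A. Kamber, On the local $L^2$-bound of the Eisenstein series, arXiv:2210.16291.

\bibitem[KKS]{KKS} H. Ki, Y. Komori and M. Suzuki, On the zeros of Weng zeta functions for Chevalley groups, Manuscripta Math. 148 (2015); arXiv:1011.4583.

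\bibitem[Ko]{Ko} Y. Komori, Functional equations of Weng's zeta functions for $(G,P)/\Q$, Amer. J. Math. 135 (2013); arXiv:1011.4582.

\bibitem[LS]{LS} J. C. Lagarias and M. Suzuki, The Riemann hypothesis for certain integrals of Eisenstein series, J. Number Theory 118 (2006); arXiv:math/0412039.

\bibitem[L1]{L1} R. P. Langlands, On the Functional Equations Satisfied by Eisenstein Series, Lecture Notes in Math. 544, Springer, 1976.

\bibitem[L2]{L2} R. P. Langlands, Euler Products, Yale University Press, 1971.

\bibitem[MW]{MW} C. M{\oe}glin and J.-L. Waldspurger, Spectral Decomposition and Eisenstein Series, Cambridge University Press, 1995.

\bibitem[SW]{SW} M. Suzuki and L. Weng, Zeta functions for $G_2$ and their zeros, Int. Math. Res. Not. (2009).

\bibitem[W]{W} L. Weng, Zeta Functions of Reductive Groups and Their Zeros, World Scientific, 2018.

\bibitem[Z]{Z} L. Zhang, Quantum unique ergodicity of degenerate Eisenstein series on $GL(n)$, arXiv:1609.01386.

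\end{thebibliography}

\end{document}
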